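\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[Ekedahl invariants of mixed Tate groups]{On the vanishing of the Ekedahl invariants of a mixed Tate finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic zero. F.~Scavia proved that the Ekedahl invariants of $B_kG$ are those of a point whenever $B_kG$ is mixed Tate. We give a short proof, which uses neither weight structures nor Grothendieck rings of motives. It rests on the observation that the $m$-torsion in the cohomology of smooth projective varieties is represented by a Voevodsky motive which receives no non-zero map from a mixed Tate motive.
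\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $G$ be a finite group. The classifying stack $B_kG$ has a class $\set{B_kG}$ in T.~Ekedahl's Grothendieck ring $K_0(\on{Stacks}_k)$; see \cite{ekedahl-groth}. It also has a compactly supported motive $M^c(B_kG)$, defined by B.~Totaro \cite{totaro}, in Voevodsky's category with coefficients in any commutative ring $R$. One says that $B_kG$ is \emph{$R$-mixed Tate} if this motive is mixed Tate, and one omits $R$ when $R=\Z$. Totaro asked whether the mixed Tate property is equivalent to the equality $\set{B_kG}=1$.

This equality can be tested by cohomology. Write $K_0(\on{Mod}_R)$ for the Grothendieck group of finitely generated $R$-modules with respect to direct sums. Ekedahl extended the cohomology of smooth projective varieties to homomorphisms
\[H^i_\ell:K_0(\on{Stacks}_k)\to K_0(\on{Mod}_{\Z_\ell}),\qquad H^i:K_0(\on{Stacks}_\C)\to K_0(\on{Mod}_{\Z}),\]
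using $\ell$-adic and singular cohomology, respectively. With their help he found groups for which $\set{B_kG}\neq 1$; see \cite{ekedahl-geom}. The purpose of this note is to give a simpler proof of the following result of F.~Scavia \cite[Theorem 1.1]{scavia}.

\begin{thm}[Scavia]\label{main}
Let $k$ and $G$ be as above.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $B_kG$ is $\Z_\ell$-mixed Tate for a prime $\ell$. Then $H^i_\ell(\set{B_kG})$ equals $[\Z_\ell]$ for $i=0$ and vanishes for all other $i$.
\item Suppose that $k=\C$ and that $B_\C G$ is mixed Tate. Then $H^i(\set{B_\C G})$ equals $[\Z]$ for $i=0$ and vanishes for all other $i$.
\end{enumerate}
\end{thm}

Groups of order $p^3$ satisfy the hypothesis, by work of T.~P\u{a}durariu \cite{padurariu}. In this way Scavia settled a conjecture of I.~Martino \cite{martino} on Heisenberg groups.

The proof in \cite{scavia} first replaces $B_kG$ by the variety $\GL_n/G$. It then uses four tools: the theorem that a compact mixed Tate motive lies in the thick subcategory generated by the Tate objects; a weight structure, to dispose of the direct summands allowed in that subcategory; M.~Bondarko's isomorphism between the Grothendieck rings of Chow motives and of geometric motives; and the Euler characteristic with values in mixed Galois representations.

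We keep the passage to $\GL_n/G$ and replace all four tools by one elementary lemma, which we prove in full. For integers $i$ and $m\geq 1$, the lemma provides a motive $E$ representing the $m$-torsion subgroup of $H^i$ on Tate twists of smooth projective varieties. The Euler characteristic of $\Hom(M^c(X),E[*])$ then measures the $m$-torsion in $H^i(\set{X})$ for every variety $X$. Since the cohomology of a point is torsion-free, all these $\Hom$ groups vanish when $X$ is mixed Tate. The case $m=0$ of the same construction, together with a transfer, determines the ranks. Parts (a) and (b) are proved simultaneously, and the argument works under a formally weaker hypothesis; see Remark \ref{weaker}.

The lemma itself is known. It is contained in Bondarko's description of the heart of the $t$-structure generated by a negative family of compact objects \cite[Theorem 4.5.2]{bondarko-weight}; see also \cite{hkm}. Its proof below is the classical construction of Eilenberg--MacLane spaces. The idea of extending a functor on Chow motives to a cohomology theory on all varieties, and of extracting numerical invariants from torsion, is due to H.~Gillet and C.~Soul\'e \cite[Section 3]{gillet-soule}. Formulas similar to \eqref{euler}, obtained through weight structures, appear in \cite[Theorem 1.3.4]{bondarko-pure} and \cite[Section 3.2]{annala}. The ranks of the $H^i(\set{B_\C G})$ were first computed by Ekedahl \cite[Theorem 5.1]{ekedahl-geom}. Our contribution is to deduce Theorem \ref{main} directly from the orthogonality of $E$ to the Tate objects. We do not consider the results of \cite{scavia} in positive characteristic, nor the identity in the Grothendieck ring of Chow motives which is an intermediate step there.

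Section \ref{prelim} lists the standard facts that we use. The lemma is proved in Section \ref{em} and applied to varieties in Section \ref{varieties}. Section \ref{proof} completes the proof of Theorem \ref{main}.

\subsection*{Notation}
Schemes are separated and of finite type over $k$, and varieties are integral schemes. From now on, either $R=\Z_\ell$ and $H^*(X,R)$ is $\ell$-adic cohomology, or $k=\C$, $R=\Z$ and $H^*(X,R)$ is singular cohomology. In the first case we fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ of \'etale sheaves over $k$. We write $H^i_R$ for $H^i_\ell$ or $H^i$ accordingly, and $\LL:=\set{\A^1_k}$. For an $R$-module $A$ and an integer $m\geq 0$ we set ${}_mA:=\set{a\in A: ma=0}$, so that ${}_0A=A$.

\section{Preliminaries}\label{prelim}

\subsection{Ekedahl's invariants}
We recall the definition from \cite[Section 3]{ekedahl-groth}. The ring $K_0(\on{Var}_k)[\LL^{-1}]$ is the union of the subgroups $\on{Fil}^d$ generated by the elements $\set{X}\LL^a$, where $X$ is a smooth projective variety and $\dim X+a\leq d$. On this ring, $H^i_R$ is the group homomorphism given by
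\[H^i_R(\set{X}\LL^a)=[H^{i-2a}(X,R)]\]
for all such $X$. It vanishes on $\on{Fil}^d$ when $i>2d$, and so extends continuously to the completion. One then composes with the canonical ring homomorphism from $K_0(\on{Stacks}_k)$ to the completion. Every element of the completion lies in the closure of some $\on{Fil}^d$. Hence every $\alpha\in K_0(\on{Stacks}_k)$ satisfies
\begin{equation}\label{formal}
H^i_R(\LL\alpha)=H^{i-2}_R(\alpha)\ \text{ for all } i,\qquad H^i_R(\alpha)=0\ \text{ for } i\gg 0.
\end{equation}

Define homomorphisms $\lambda_m:K_0(\on{Mod}_R)\to\Z$ by
\[\lambda_0([A]):=\on{rank}A,\qquad \lambda_m([A]):=\on{length}({}_mA)\quad (m\geq 1).\]

\begin{lemma}\label{detect}
An element of $K_0(\on{Mod}_R)$ is determined by its images under the $\lambda_m$, $m\geq 0$.
\end{lemma}

\begin{proof}
Write it as an integer combination of $[R]$ and of classes $[R/p^s]$, where $s\geq 1$ and $p$ is a prime number not invertible in $R$. The coefficient of $[R]$ is given by $\lambda_0$. Since $\lambda_{p^r}([R/p^s])=\min(r,s)$, the coefficient of $[R/p^s]$ is given by $2\lambda_{p^s}-\lambda_{p^{s-1}}-\lambda_{p^{s+1}}$.
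\end{proof}

\subsection{Triangulated categories of motives}
Let $\on{DM}(k;R)$ be Voevodsky's big category of motives. It is an $R$-linear tensor triangulated category with arbitrary direct sums. The category $\on{DMT}(k;R)$ of \emph{mixed Tate motives} is its smallest strictly full triangulated subcategory which is closed under direct sums and contains all $R(j)$, $j\in\Z$. It is stable under Tate twists.

We use the following foundational facts; see \cite[Sections 2 and 4]{voevodsky}, \cite[Lectures 14, 16, 19 and 20]{mvw}, and the summary in \cite[Section 5]{totaro}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} The motive $M(X)$ of a smooth scheme $X$ is compact, that is, $\Hom(M(X),-)$ commutes with direct sums. The functor $M$ is additive on the category of finite correspondences, and it identifies $\A^1$-homotopic maps.
\item\label{m2} Every scheme $X$ has a motive $M^c(X)$, equal to $M(X)$ if $X$ is smooth and projective. For $Z\subset X$ closed there is a distinguished triangle
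\[M^c(Z)\to M^c(X)\to M^c(X\setminus Z)\to M^c(Z)[1].\]
For a vector bundle $V\to X$ of rank $r$ we have $M^c(V)\cong M^c(X)(r)[2r]$.
\item\label{m3} If $X$ is a smooth variety of dimension $d$, then $M^c(X)\cong M(X)^*(d)[2d]$, where $(-)^*$ denotes the dual.
\item\label{m4} If $X$ and $Y$ are smooth projective varieties and $a,b\in\Z$, then
\[\Hom(M(X)(a)[2a],M(Y)(b)[2b+n])\]
is zero for $n>0$. For $n=0$ it is $\on{CH}^{\dim Y+b-a}(X\times Y)\otimes R$, and composition of morphisms is composition of correspondences.
\end{enumerate}

In \cite[Section 8]{totaro}, the motive $M^c$ is extended to quotient stacks, along with the triangle and the vector bundle formula of \ref{m2}.

\subsection{The variety $\GL_n/G$}
Part (a) of the next lemma is due to Ekedahl \cite[Proposition 1.1]{ekedahl-groth}, and part (b) to Totaro \cite[Corollary 8.13]{totaro}. We recall Ekedahl's argument, which gives both.

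\begin{lemma}\label{frames}
Let $G$ be a finite subgroup of $\GL_n(k)$, acting on $\GL_n$ by left multiplication.
\begin{enumerate}[label=(\alph*)]
\item We have $\set{\GL_n/G}=\set{B_kG}\prod_{r=0}^{n-1}(\LL^n-\LL^r)$ in $K_0(\on{Stacks}_k)$.
\item If $M^c(B_kG)$ is mixed Tate, then so is $M^c(\GL_n/G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_r$ be the variety of linearly independent $r$-tuples in $k^n$, and let $\mc X_r:=[S_r/G]$. Then $\mc X_0=B_kG$, $\mc X_n=\GL_n/G$, and $\mc X_{r+1}$ is the complement of a subbundle of rank $r$ in a vector bundle of rank $n$ over $\mc X_r$. Thus $\set{\mc X_{r+1}}=(\LL^n-\LL^r)\set{\mc X_r}$, and $M^c(\mc X_{r+1})$ is a cone of a morphism $M^c(\mc X_r)(r)[2r]\to M^c(\mc X_r)(n)[2n]$.
\end{proof}

\section{Eilenberg--MacLane objects}\label{em}

\begin{lemma}\label{represent}
Let $\mc C$ be an $R$-linear triangulated category with direct sums. Let $\mc P$ be a small full subcategory of compact objects such that $\Hom(P,P'[n])=0$ for all $P,P'\in\mc P$ and $n>0$. Let $F$ be a contravariant $R$-linear functor from $\mc P$ to $R$-modules. Then there is an object $E$ of $\mc C$ such that, for all $P\in\mc P$,
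\[\Hom(P,E)\cong F(P),\qquad \Hom(P,E[n])=0\ \text{ for } n\neq 0.\]
\end{lemma}

\begin{proof}
For $A\in\mc C$, let $\pi_n(A)$ be the functor $P\mapsto\Hom(P[n],A)$ on $\mc P$. For a contravariant $R$-linear functor $N$ on $\mc P$, set
\[Q(N):=\bigoplus_{P\in\mc P}\ \bigoplus_{x\in N(P)}P.\]
By compactness, each $\pi_n$ commutes with direct sums. Hence $\pi_n(Q(N))=0$ for $n<0$, and by Yoneda's lemma the elements $x$ define a surjection $\pi_0(Q(N))\to N$.

We construct a sequence $E_0\to E_1\to\cdots$ and subfunctors $N_r\subset\pi_r(E_r)$. Let $E_0:=Q(F)$, and let $N_0$ be the kernel of $\pi_0(E_0)\to F$. Given $E_r$ and $N_r$, the elements of the modules $N_r(P)$ are morphisms $P[r]\to E_r$. Together they form a morphism $u_r:Q(N_r)[r]\to E_r$, and the image of $\pi_r(u_r)$ is $N_r$. Let $E_{r+1}$ be a cone of $u_r$, and let $N_{r+1}:=\pi_{r+1}(E_{r+1})$. The exact sequence
\[\pi_{n-r}(Q(N_r))\to\pi_n(E_r)\to\pi_n(E_{r+1})\to\pi_{n-r-1}(Q(N_r))\]
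shows that $\pi_n(E_r)\to\pi_n(E_{r+1})$ is an isomorphism for $n<r$, and that $\pi_r(E_{r+1})=\pi_r(E_r)/N_r$. Therefore $\varinjlim_r\pi_n(E_r)$ equals $\pi_n(E_0)=0$ for $n<0$, and equals $\pi_n(E_n)/N_n$ for $n\geq 0$. This quotient is $F$ for $n=0$ and zero for $n>0$.

Let $E$ be the homotopy colimit of the $E_r$. Since the objects of $\mc P$ are compact, $\pi_n(E)=\varinjlim_r\pi_n(E_r)$; see \cite[Lemma 2.8]{neeman}.
\end{proof}

\section{The homomorphisms $H^i_R$ on varieties}\label{varieties}

Let $\mc P$ be the full subcategory of $\on{DM}(k;R)$ on the objects $M(X)(a)[2a]$, where $a\in\Z$ and $X$ runs over the smooth projective varieties, up to isomorphism. By \ref{m1} and \ref{m4}, it satisfies the assumptions of Lemma \ref{represent}. By \ref{m4}, for each $i$ the usual action of correspondences on cohomology makes
\[M(X)(a)[2a]\longmapsto H^{i-2a}(X,R)\]
into a contravariant $R$-linear functor on $\mc P$.

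\begin{prop}\label{key}
Let $i$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is a scheme and $M^c(X)$ is mixed Tate, then $\lambda_m(H^i_R(\set{X}))=0$ for all $m\geq 1$.
\item Let $X$ and $Y$ be smooth varieties of the same dimension. Suppose that there are morphisms $M(X)\to M(Y)$ and $M(Y)\to M(X)$ whose two compositions are multiplication by an integer $e\neq 0$. Then $\lambda_0(H^i_R(\set{X}))=\lambda_0(H^i_R(\set{Y}))$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $m\geq 0$, and let $E$ be the motive given by Lemma \ref{represent} for the subfunctor
\[F(M(X)(a)[2a]):={}_mH^{i-2a}(X,R).\]
For every scheme $X$, set $E^n(X):=\Hom(M^c(X),E[n])$. If $X$ is a smooth projective variety, then $E^0(X)\cong{}_mH^i(X,R)$ and $E^n(X)=0$ for $n\neq 0$. For $Z$ closed in an arbitrary scheme $X$, \ref{m2} gives a long exact sequence of $R$-modules
\begin{equation}\label{les}
\cdots\to E^n(X\setminus Z)\to E^n(X)\to E^n(Z)\to E^{n+1}(X\setminus Z)\to\cdots.
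\end{equation}

Let $\mu$ denote the rank if $m=0$ and the length if $m\geq 1$. In both cases $\mu$ is additive in short exact sequences, with the value $\infty$ allowed. We claim that $\sum_n\mu(E^n(X))<\infty$ for every scheme $X$. This is true for smooth projective varieties. By \eqref{les}, if it is true for two of $Z$, $X$ and $X\setminus Z$, then it is true for the third. Now every scheme is stratified by varieties, and by resolution of singularities every variety shares a dense open subset with a smooth projective one. The claim follows by induction on the dimension.

By \eqref{les} again, $X\mapsto\sum_n(-1)^n\mu(E^n(X))$ defines a homomorphism $K_0(\on{Var}_k)\to\Z$. It agrees with $\lambda_m\circ H^i_R$ on the classes of smooth projective varieties, and these generate $K_0(\on{Var}_k)$. Hence, for every scheme $X$,
\begin{equation}\label{euler}
\lambda_m(H^i_R(\set{X}))=\sum_n(-1)^n\mu(E^n(X)).
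\end{equation}

(a) Let $m\geq 1$. The motives $M$ such that $\Hom(M,E[n])=0$ for all $n$ form a triangulated subcategory closed under direct sums. It contains every $R(a)[2a]$, because $F(R(a)[2a])={}_mH^{i-2a}(\on{Spec}k,R)=0$. Therefore it contains $\on{DMT}(k;R)$, and every term on the right side of \eqref{euler} is zero.

(b) Let $m=0$. By \ref{m3}, the given morphisms induce $R$-linear maps in both directions between $E^n(X)$ and $E^n(Y)$, whose compositions are multiplication by $e$. Thus $E^n(X)$ and $E^n(Y)$ have the same rank for all $n$, and we apply \eqref{euler}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=\Z_\ell$ in case (a) and $R=\Z$ in case (b). We must show that $\alpha:=\set{B_kG}-1$ satisfies $H^i_R(\alpha)=0$ for all $i$. Embed $G$ in $\SL_n(k)$ for some $n$, and set $Y:=\GL_n$ and $X:=\GL_n/G$. These are smooth varieties of dimension $d:=n^2$. We first prove that
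\begin{equation}\label{equal}
H^i_R(\set{X})=H^i_R(\set{Y})\quad\text{for all } i.
\end{equation}

By Lemma \ref{frames}(b), applied to $G$ and to the trivial group, $M^c(X)$ and $M^c(Y)$ are mixed Tate. By Proposition \ref{key}(a), $\lambda_m$ vanishes on both sides of \eqref{equal} for all $m\geq 1$.

Let $q:Y\to X$ be the quotient map. It is a $G$-torsor, so the transpose of its graph is a finite correspondence $q^t$ from $X$ to $Y$, with
\[q\circ q^t=|G|\cdot\on{id}_X,\qquad q^t\circ q=\sum_{g\in G}g.\]
Each $g\in\SL_n(k)$ is a product of unipotent elementary matrices. Multiplying their off-diagonal entries by a parameter gives an $\A^1$-homotopy from $\on{id}_Y$ to $g:Y\to Y$. By \ref{m1}, both compositions of $M(q)$ and $M(q^t)$ are therefore multiplication by $|G|$. By Proposition \ref{key}(b), $\lambda_0$ takes the same value on both sides of \eqref{equal}. Now \eqref{equal} follows from Lemma \ref{detect}.

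Write $\prod_{r=0}^{n-1}(\LL^n-\LL^r)=\LL^d+\sum_{j=1}^{d}c_j\LL^{d-j}$, with $c_j\in\Z$. By Lemma \ref{frames}(a), the product of this element with $\alpha$ is $\set{X}-\set{Y}$. Applying $H^{i+2d}_R$, and using \eqref{formal} and \eqref{equal}, we obtain
\[H^i_R(\alpha)+\sum_{j=1}^{d}c_jH^{i+2j}_R(\alpha)=0\quad\text{for all } i.\]
Since $H^i_R(\alpha)=0$ for $i\gg 0$, descending induction gives $H^i_R(\alpha)=0$ for all $i$.
\end{proof}

\begin{rmk}\label{weaker}
Let $\mc T$ be the smallest strictly full triangulated subcategory of $\on{DM}(k;R)$ which is closed under direct sums and contains $M(W)(a)$ for every $a\in\Z$ and every smooth projective variety $W$ with $H^*(W,R)$ torsion-free. For instance, $W$ may be a curve, an abelian variety or a K3 surface. Then Theorem \ref{main} remains true if one only assumes that $M^c(B_kG)\in\mc T$. Indeed, $\mc T$ is stable under Tate twists, and for $m\geq 1$ the functor $F$ vanishes on the objects $M(W)(a)[2a]$. Hence the proofs of Lemma \ref{frames}(b) and Proposition \ref{key}(a) apply with $\mc T$ in place of $\on{DMT}(k;R)$, and the hypothesis was used nowhere else.
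\end{rmk}

\begin{thebibliography}{99}

\bibitem{annala}
Toni Annala, Matthew Satriano, and Evan Sundbo.
\newblock Grothendieck ring of varieties and at-the-characteristic numerical invariants.
\newblock arXiv:2610.02690, 2026.

\bibitem{bondarko-weight}
Mikhail V. Bondarko.
\newblock Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general).
\newblock {\em J. K-Theory}, 6(3):387--504, 2010.

\bibitem{bondarko-pure}
Mikhail V. Bondarko.
\newblock On Chow-pure cohomology and Euler characteristics for motives and varieties, and their relation to unramified cohomology and Brauer groups.
\newblock arXiv:2003.10415, 2020.

\bibitem{ekedahl-geom}
Torsten Ekedahl.
\newblock A geometric invariant of a finite group.
\newblock arXiv:0903.3148, 2009.

\bibitem{ekedahl-groth}
Torsten Ekedahl.
\newblock The Grothendieck group of algebraic stacks.
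\newblock In {\em Perspectives on four decades of algebraic geometry, Vol.~1}, volume 351 of {\em Progr. Math.}, pages 233--261. Birkh\"auser, 2025. Numbering as in arXiv:0903.3143.

\bibitem{gillet-soule}
Henri Gillet and Christophe Soul\'e.
\newblock Descent, motives and $K$-theory.
\newblock {\em J. Reine Angew. Math.}, 478:127--176, 1996.

\bibitem{hkm}
Mitsuo Hoshino, Yoshiaki Kato, and Jun-ichi Miyachi.
\newblock On $t$-structures and torsion theories induced by compact objects.
\newblock {\em J. Pure Appl. Algebra}, 167(1):15--35, 2002.

\bibitem{martino}
Ivan Martino.
\newblock The Ekedahl invariants for finite groups.
\newblock {\em J. Pure Appl. Algebra}, 220(4):1294--1309, 2016.

\bibitem{mvw}
Carlo Mazza, Vladimir Voevodsky, and Charles Weibel.
\newblock {\em Lecture notes on motivic cohomology}, volume 2 of {\em Clay Mathematics Monographs}.
\newblock American Mathematical Society, 2006.

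\bibitem{neeman}
Amnon Neeman.
\newblock The Grothendieck duality theorem via Bousfield's techniques and Brown representability.
\newblock {\em J. Amer. Math. Soc.}, 9(1):205--236, 1996.

\bibitem{padurariu}
Tudor P\u{a}durariu.
\newblock Groups of order $p^3$ are mixed Tate.
\newblock {\em Rend. Semin. Mat. Univ. Padova}, 152:59--81, 2024.

\bibitem{scavia}
Federico Scavia.
\newblock On the mixed Tate property and the motivic class of the classifying stack of a finite group.
\newblock arXiv:2003.10683, 2020.

\bibitem{totaro}
Burt Totaro.
\newblock The motive of a classifying space.
\newblock {\em Geom. Topol.}, 20(4):2079--2133, 2016.

\bibitem{voevodsky}
Vladimir Voevodsky.
\newblock Triangulated categories of motives over a field.
\newblock In {\em Cycles, transfers, and motivic homology theories}, volume 143 of {\em Ann. of Math. Stud.}, pages 188--238. Princeton University Press, 2000.

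\end{thebibliography}

\end{document}
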